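\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\tf}{\mathfrak{t}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A note on ancient ovals and spherical singularities in 3d Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Haslhofer that a 3d Ricci flow through singularities has an ancient oval as a blowup limit exactly at the points where spherical singularities accumulate. A single lower bound for the Ricci curvature replaces their entropy and quantitative differentiation argument.
\end{abstract}
\maketitle

\section{Introduction}

The ancient ovals of Perelman \cite[Section 1.4]{Per2} are positively curved ancient Ricci flows on $S^3$, which are long and thin in the distant past and round at extinction. By Brendle-Daskalopoulos-Sesum \cite{BDS}, they are the only $\kappa$-solutions on $S^3$ besides the round one. Choi and Haslhofer \cite{CH} characterized when they appear as singularity models, following an analogous result of Choi-Haslhofer-Hershkovits \cite{CHH} for mean curvature flow. The aim of this note is to give a simpler proof of this characterization.\\

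As in \cite{CH}, a 3-dimensional Ricci flow through singularities (cf.\ Kleiner-Lott \cite{KL}) is described by a metric flow $\X$ in the sense of Bamler \cite{Bam2}; see Section \ref{sec_prelim}. Given points $x_i\to x$ in $\X$ and factors $\lambda_i\to\infty$, shift the time of $x_i$ to zero, rescale parabolically by $\lambda_i$, and use the conjugate heat kernel of $x_i$ as a base. An $\mathbb{F}$-limit of such a sequence is called a \emph{blowup limit} at $x$, and a \emph{tangent flow} if $x_i=x$ for all $i$. A \emph{spherical singularity} is a point that has the round shrinking $S^3$ as a tangent flow. Spherical singularities \emph{accumulate} at $x$ if a sequence of pairwise distinct ones converges to $x$.

\begin{theorem}[{Choi-Haslhofer \cite[Theorem 1.1]{CH}}]\label{thm_main}
Let $\X$ be a 3-dimensional Ricci flow through singularities, and let $x\in\X$. Then some blowup limit at $x$ is an ancient oval if and only if spherical singularities accumulate at $x$.
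\end{theorem}

The main task is to produce an oval from spherical singularities $x_i\to x$. The proof in \cite{CH} first shows that $x$ is a neck or quotient neck singularity. It then attaches a spherical and a cylindrical scale to each $x_i$, and bounds the ratio of the two by quantitative differentiation. This requires the monotonicity, semicontinuity and almost rigidity of the Nash entropy, a case analysis over the shrinking solitons and their quotients, and Bamler's change of base-point theorem.

None of these steps occurs below, because we never look for a neck. We follow the component that vanishes at $x_i$ backwards in time, for as long as it is a smooth sphere with
\[
\Ric\geq \frac{g}{3\tau},
\]
where $\tau$ is the time left until extinction, and blow up at the scale where this stops. These scales tend to zero, since a sphere with positive Ricci curvature produces only one singularity. The limit is compact by Myers' theorem. It is not round, since the round flow has $\Ric=g/(2\tau)$, and so satisfies the inequality with room to spare. Hence it is an oval. The remaining inputs are all used in \cite{CH} as well: the smooth convergence of blowups, Hamilton's theorem \cite{Ham}, and \cite{BDS} to identify the limit.\\

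Blowing up at the last spherical scale is an idea from \cite{CHH,CH}. Normalizing a sequence of flows by a fixed deviation from roundness goes back to the construction of the ovals \cite[Section 1.4]{Per2}; see also \cite[Section 10]{ADS}, where it is applied to a sequence of mean curvature flows with spherical singularities. Our observation is that, with the above choice of scale, this device suffices on its own. For the converse implication we follow \cite[Proposition 3.2]{CH}, with a one-line Wasserstein estimate in place of the change of base-point theorem.

\section{Notation and preliminaries}\label{sec_prelim}

A metric flow $\X$ over an interval $I$ has a time function $\tf$, time-slices $(\X_t,d_t)$, and, for $s\leq\tf(x)$, conjugate heat kernel measures $\nu_{x;s}$, which are probability measures on $\X_s$; see \cite[Definition 3.2]{Bam2}. Our standing assumptions are those of \cite[Section 2]{CH}. Thus $\X$ is $H_3$-concentrated and future-continuous, the partial regularity theory of \cite{Bam3} applies to it, and its regular part is a 3-dimensional Ricci flow spacetime with metric $g$ and scalar curvature $R\geq -6$. Blowups are taken at points with $\tf(x)>\inf I$.

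The distance $d_t$ is intrinsic. We permit disconnected time-slices, whose components are then at infinite distance from each other, as in \cite[Section 6]{FL} and \cite{Li}.\footnote{This includes the case of a single branch, where all distances are finite, but where by (C) there is at most one spherical singularity. In general, Bamler's theory is applied to the past $\bigcup_{s}M_s(x)$ of a point $x$, defined in (A), on which distances are finite. Results in \cite{Bam2,Bam3} are numbered as in \cite{CH}.} We will use only the following standard facts.

\subsection*{(A) Components and convergence}
For $s<\tf(x)$ the measure $\nu_{x;s}$ has finite variance, so it is carried by a single component of $\X_s$. We denote this component by $M_s(x)$, and say that $x$ lies in its \emph{future}. By \cite[Proposition 3.45]{Bam2}, we have $x_i\to x$ if and only if $\tf(x_i)\to\tf(x)$ and the Wasserstein distance $d_{W_1}(\nu_{x_i;s},\nu_{x;s})$ tends to zero for every $s<\tf(x)$. Measures on different components have infinite distance. Hence, if $x_i\to x$ and $s<\tf(x)$, then
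\begin{equation}\label{eq_same}
M_s(x_i)=M_s(x)\quad\text{for all large } i.
\end{equation}
Moreover, for any two points $x,y$ the function $s\mapsto d_{W_1}(\nu_{x;s},\nu_{y;s})$ is nondecreasing \cite[Section 3]{Bam2}.

\subsection*{(B) Blowup limits}
Let $x_i\to x$ and $\lambda_i\to\infty$. By \cite{Bam2} and \cite[Theorems 2.29 and 2.44]{Bam3} (see also \cite{Per1,Per2}), a subsequence of the rescaled flows converges to a blowup limit. For negative times, every such limit is a smooth, complete, connected Ricci flow $(N,h_t)_{t<0}$. It is $\kappa$-noncollapsed, and its sectional curvature is nonnegative and bounded on compact time intervals. (A nonflat ancient flow with these properties is called a \emph{$\kappa$-solution}.) The convergence
\begin{equation}\label{eq_conv}
\big(M_{\tf(x_i)+\lambda_i^{-2}t}(x_i),\,\lambda_i^2 g\big)\longrightarrow (N,h_t)
\end{equation}
is smooth on compact subsets of $N\times(-\infty,0)$, after pulling back by time-preserving embeddings into the regular part.

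If $N$ is compact, then the image of each time-slice under these embeddings is open and closed, so it is the entire component. In this case, given a compact interval $J\subset(-\infty,0)$, the components in \eqref{eq_conv} are smooth and diffeomorphic to $N$ for all large $i$ and all $t\in J$, and they converge globally, uniformly in $t\in J$.

\subsection*{(C) Round points}
A \emph{positive sphere} is a component $M\subseteq\X_s$ that consists of regular points, is diffeomorphic to $S^3$, and has $\Ric>0$. By Hamilton's theorem \cite{Ham}, the classical Ricci flow $g_t$ starting from $M$ exists on a maximal interval $[s,T)$, where
\begin{equation}\label{eq_life}
T-s\leq \frac{3}{2\min_M R},
\end{equation}
and as $t\nearrow T$ we have smooth convergence
\begin{equation}\label{eq_round}
(T-t)^{-1}g_t\longrightarrow \bar g,\qquad\text{where $\bar g$ is round and } \Ric(\bar g)=\tfrac12\bar g.
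\end{equation}
The future of $M$ in $\X$ consists of this smooth flow and of exactly one singular point, at time $T$, which we call the \emph{extinction point} of $M$.\footnote{Before time $T$ this is the usual consistency with the classical flow: Ricci flow on a closed manifold is unique, the conjugate heat equation preserves the mass of a closed component, and no singular point forms while the curvature is bounded, since points with a flat tangent flow are regular \cite[Section 2.1]{Bam3}. That a component is followed until it vanishes, and then ends in a single point, is part of the meaning of a flow through singularities; otherwise spherical singularities could be deleted or duplicated at will. The same convention is used in \cite[proofs of Proposition 3.2 and Theorem 1.1]{CH}.} By \eqref{eq_round}, this point is a spherical singularity. Conversely, if $y$ is a spherical singularity, then by (B) some $M_s(y)$ is a positive sphere, and $y$ is its extinction point.

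\subsection*{(D) Ancient ovals}
By \cite{BDS}, a $\kappa$-solution on $S^3$ is either a round shrinking sphere or, up to diffeomorphism, time translation and parabolic rescaling, Perelman's ancient oval. The ovals have positive sectional curvature and are not round.

\section{The proofs}

We treat the two implications in turn.

\begin{prop}\label{prop1}
Let $x_i\to x$ be pairwise distinct spherical singularities. Then there are $\lambda_i\to\infty$ such that the flows rescaled by $\lambda_i$ around $x_i$ subconverge to an ancient oval that becomes extinct at time zero.
\end{prop}

\begin{proof}
Write $t_i=\tf(x_i)$. Call $\tau>0$ \emph{good for $x_i$} if $t_i-\tau\in I$ and $M_{t_i-\tau}(x_i)$ is a positive sphere with $\Ric\geq g/(3\tau)$. Set
\[
\tau_i=\inf\{\tau>0 : \tau\text{ is not good for }x_i\}.
\]
Since $x_i$ is an extinction point and $\frac13<\frac12$, we have $\tau_i>0$ by \eqref{eq_round}.

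We claim that $\tau_i\to0$. Fix $s\in I$ with $s<\tf(x)$. By \eqref{eq_same} we have $M_s(x_i)=M_s(x)$ for all large $i$. This component thus has infinitely many singular points in its future, so by (C) it is not a positive sphere. Hence $\tau_i\leq t_i-s$ for all large $i$. Letting first $i\to\infty$ and then $s\nearrow\tf(x)$ gives the claim.

By (B), the flows rescaled by $\lambda_i=\tau_i^{-1/2}$ around $x_i$ subconverge to a blowup limit $(N,h_t)_{t<0}$. All $\tau\in(0,\tau_i)$ are good for $x_i$, and the inequality defining goodness is invariant under parabolic rescaling. Therefore
\begin{equation}\label{eq_limit}
\Ric(h_t)\geq\frac{h_t}{3|t|}\qquad\text{for } -1<t<0.
\end{equation}
By Myers' theorem $N$ is compact. By (B) it is then diffeomorphic to $M_{t_i-\tau_i/2}(x_i)\cong S^3$ for large $i$. So the limit is a $\kappa$-solution on $S^3$. It is smooth for $t<0$, and by \eqref{eq_limit} it becomes extinct at time zero.

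Suppose that the limit is a round shrinking sphere. As its extinction time is zero, we have $\Ric(h_t)=h_t/(2|t|)$ for all $t<0$. Applying (B) with $J=[-2,-\frac12]$, and using $\frac13<\frac12$ once more, we find that for large $i$ every $\tau\in[\tau_i/2,2\tau_i]$ is good for $x_i$. Then all of $(0,2\tau_i]$ is good, contrary to the definition of $\tau_i$. By (D), the limit is therefore an ancient oval.
\end{proof}

\begin{prop}\label{prop2}
If some blowup limit at $x$ is an ancient oval, then spherical singularities accumulate at $x$.
\end{prop}

\begin{proof}
Let the oval $(S^3,h_t)$ arise from $x_i\to x$ and $\lambda_i\to\infty$. Fix $t_*<0$ such that $h_{t_*}$ is not round, and put $s_i=\tf(x_i)+\lambda_i^{-2}t_*$ and $\Sigma_i=M_{s_i}(x_i)$. By (B) we have global smooth convergence
\begin{equation}\label{eq_slice}
(\Sigma_i,\lambda_i^2g)\longrightarrow(S^3,h_{t_*}).
\end{equation}
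Hence $\Sigma_i$ is a positive sphere for large $i$, with $\diam \Sigma_i\to0$ and $\min_{\Sigma_i}R\to\infty$. By (C), its extinction point $y_i$ is a spherical singularity.

We check that $y_i\to x$. By \eqref{eq_life} we have $\tf(y_i)-s_i\to0$, so $\tf(y_i)\to\tf(x)$. Given $s<\tf(x)$, we have $s<s_i$ for large $i$. Since $\nu_{y_i;s_i}$ and $\nu_{x_i;s_i}$ are both carried by $\Sigma_i$, the monotonicity in (A) gives
\[
d_{W_1}(\nu_{y_i;s},\nu_{x_i;s})\leq d_{W_1}(\nu_{y_i;s_i},\nu_{x_i;s_i})\leq\diam \Sigma_i\to0.
\]
As $x_i\to x$, it follows that $y_i\to x$.

Suppose that a point $y$ occurs infinitely often among the $y_i$. Along these indices, $\Sigma_i=M_{s_i}(y)$ and $s_i\to\tf(y)$. By \eqref{eq_round}, the ratio of the largest to the smallest sectional curvature of $\Sigma_i$ then tends to $1$. This ratio is scale invariant, so \eqref{eq_slice} forces $h_{t_*}$ to be round, a contradiction. Hence the $y_i$ have a subsequence of pairwise distinct points.
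\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop1} is the ``if'' part, and Proposition \ref{prop2} is the ``only if'' part.
\end{proof}

\end{document}
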